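\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\om}{\omega}

\begin{document}

\title{A short proof of the variance bound for the isoperimetric
constant of the supercritical percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Procaccia and Rosenthal proved that the Cheeger constant of the giant
component of supercritical bond percolation on $\BZ^d/n\BZ^d$ has variance
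$O(n^{-d})$. We give a short proof which uses no isoperimetric theorem for
percolation clusters. It yields the stronger bound $n^{-d-1}$, up to a power
of $\log n$.
\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $p_c(\BZ^d)<p\le1$. Write $\BT=\BZ^d/n\BZ^d$ for the discrete
torus and $\BE$ for its edge set. Under $\prob$, the edges are open
independently with probability $p$, and $\om\in\{0,1\}^{\BE}$ is the resulting
configuration. Let $\CC=\CC(\om)$ be the vertex set of a largest open cluster,
with ties broken by any fixed rule. For $S\subset\BT$, let $\partial S$ be the
set of all edges, open or closed, with exactly one endpoint in $S$, and let
$\partial_\om S$ be the set of open edges in $\partial S$. Distances and
diameters are taken in the $\ell^\infty$ metric. The letters $c,C$ stand for
positive constants that depend only on $d$ and $p$ and may differ between
occurrences.

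\begin{defn}
The Cheeger constant of $\CC$ is
\[
\phi=\phi(\om)=\min\left\{\frac{|\partial_\om A|}{|A|}~:~
A\subset\CC,\ 0<|A|\le\frac{|\CC|}{2}\right\},
\]
with $\phi=0$ if $|\CC|=1$. In particular $0\le\phi\le2d$.
\end{defn}

The Cheeger constant of the giant component in a box of side $n$ is typically
of order $1/n$, by work of Benjamini and Mossel \cite{BM}, Mathieu and Remy
\cite{MR} and Pete \cite{Pete}. Benjamini conjectured that it converges after
multiplication by $n$. Versions of this conjecture were proved by Biskup,
Louidor, Procaccia and Rosenthal \cite{BLPR} and by Gold \cite{Gold3,Gold2}.
For the fluctuations on the torus, Procaccia and Rosenthal obtained the
following.

\begin{thm}[\cite{PR}]\label{thm:PR}
For some $\xi=\xi(p,d)>0$ and all $n$, we have $\var(\phi)\le\xi n^{-d}$.
\end{thm}

Their proof bounds the effect of every single edge by $Cn^{-d}$ and then
applies an inequality of Talagrand. The single-edge bound is checked in six
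cases on the intersection of five events. The probabilities of these events
are estimated using the isoperimetric theorems of \cite{MR}, tail bounds for
finite clusters and a renormalization argument. We use one event and no case
analysis, and obtain a bound that contains Theorem \ref{thm:PR}.

\begin{thm}\label{thm:main}
For all $n\ge2$,
\[
\var(\phi)\le C\,\frac{(\log n)^{2d(d+1)}}{n^{d+1}}.
\]
\end{thm}

Thus $\var(n\phi)\to0$ also when $d=2$, where Theorem \ref{thm:PR} only shows
that it is bounded.

By the Efron--Stein inequality, it is enough to control how much $\phi$ can
\emph{increase} when an edge is flipped. We do this by testing the new
configuration against one cut of the torus, built from the old minimizer.
Only the edges of that cut have an appreciable effect, and there are about
$n^{d-1}$ of them instead of $n^d$. This spare factor of $n$ is what makes the
proof short. It lets us lose powers of $\log n$ freely, so we may assume that
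\emph{every} box of logarithmic size is well connected and then argue
deterministically.

The only fact about percolation that we use is the standard estimate for a
single box. Call a translate of $\{-r,\dots,r\}^d$ \emph{good} if the graph of
open edges inside it has a component that meets all $2d$ faces, and all its
other components have diameter less than $r$.

\begin{thm}[\cite{Pis,PP}]\label{thm:box}
For $d\ge2$ and $p>p_c(\BZ^d)$ there are $c_0,C_0>0$ such that, for all
$r\ge1$,
\[
\prob\left(\{-r,\dots,r\}^d\text{ is not good}\right)\le C_0e^{-c_0r}.
\]
\end{thm}

See \cite[Theorem 3.1]{Pis} together with \cite{GM} for $d\ge3$, and
\cite[Theorem 5]{PP} for $d=2$. Accounts for bond percolation are in
\cite[Section 2]{AP}, \cite[Section 7.4]{Gri} and \cite[Section 4]{Dem}. Such
boxes are also the starting point of the renormalization in \cite{MR} and in
the appendix of \cite{PR}.

Several ideas below have earlier sources. Bounding the variance of $\phi$
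through single-edge changes and a large minimizer is the plan of \cite{PR}.
Reusing the old optimizer to count the relevant edges goes back to Kesten's
variance bound for first passage percolation \cite{Kes}; see \cite{DG} for
minimal cuts. Linking the crossing clusters of overlapping boxes is standard
\cite{AP}. Lemma \ref{lem:cut} is a crude and elementary relative of the
estimates of Zhang \cite{Zha} and Pete \cite{Pete} on the number of closed
edges in a cut. The device of adding small clusters to a set appears in
\cite[Proposition 2.7]{Bar}, which follows \cite{MR}.

\section{The Cheeger constant}

We first fix the scale and the event on which we work.

\begin{defn}
Let $r=\lceil(3d+1)c_0^{-1}\log n\rceil$ and $m=(2r+1)^d$. For $x\in\BT$, let
$Q_x$ be the box of radius $r$ centered at $x$, and set
\[
H_n=\{\om~:~Q_x\text{ is good for every }x\in\BT\}.
\]
For $\om\in H_n$, let $K_x$ be the open component of $Q_x$ that meets all its
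faces. For $e\in\BE$, let $\om^e$ be $\om$ with the state of $e$ reversed.
\end{defn}

Since $\phi$ is bounded, it suffices to prove Theorem \ref{thm:main} for large
$n$. From now on we assume that $n$ exceeds a constant depending on $d$ and
$p$. In particular $n>10r$ and $n^d>m^2$. The theorem will follow from a
deterministic statement, in which $t_+=\max\{t,0\}$.

\begin{clm}\label{clm:sum}
For every $\om\in H_n$,
\[
\sum_{e\,:\,\om^e\in H_n}\big(\phi(\om^e)-\phi(\om)\big)_+^2
\le C\,\frac{m^{2d+2}}{n^{d+1}}.
\]
\end{clm}

Its proof rests on two lemmas. The first describes the clusters on $H_n$.

\begin{lem}\label{lem:clusters}
Let $\om\in H_n$.
\begin{enumerate}
\item[(a)] If $x$ and $y$ are neighbors, then $K_x\cap K_y\ne\emptyset$.
\item[(b)] Every $K_x$ is contained in $\CC$, and $|\CC|\ge n^d/m$.
\item[(c)] If $x\in\CC$, then $x\in K_x$. If $x\notin\CC$, then the cluster of
$x$ is contained in $Q_x$, and so has at most $m$ vertices.
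\end{enumerate}
\end{lem}

\begin{proof}
The component $K_x$ contains an open path crossing $Q_x$ in the direction
$y-x$. After its last visit to the face $Q_x\setminus Q_y$, this path stays in
$Q_y$ and has diameter at least $2r-1\ge r$. That part of the path therefore
lies in $K_y$, which proves (a).

By (a), all the $K_x$ lie in one open cluster $D$. Every vertex is within
distance $r$ of $D$, so $|D|\ge n^d/m>m$. If $x\notin K_x$, then the open
component of $x$ in $Q_x$ has diameter less than $r$ and does not reach the
faces of $Q_x$. It is then the entire cluster of $x$, and has at most $m$
vertices. This applies to every $x\notin D$ and to no $x\in D$. Hence $D=\CC$,
and (b) and (c) follow.
\end{proof}

The second lemma extends a cut of $\CC$ to a cut of the whole torus, adding no
open edges and not too many closed ones.

\begin{lem}\label{lem:cut}
Let $\om\in H_n$ and $A\subset\CC$. There is a set $S\subset\BT$ with
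\[
S\cap\CC=A,\qquad \partial_\om S=\partial_\om A,\qquad
|\partial S|\le Cm\,|\partial_\om A|.
\]
\end{lem}

\begin{proof}
Define $\pi:\BT\to\CC$ as follows. On $\CC$ it is the identity. For each other
cluster, pick one of its vertices $z$ and send the whole cluster to a single
vertex of $K_z$. By Lemma \ref{lem:clusters}(c), for every $x\in\BT$ we have
$\pi(x)\in K_{z(x)}$ for some $z(x)\in Q_x$.

Let $S=\pi^{-1}(A)$. It is the union of $A$ and some entire clusters other
than $\CC$, which gives the first two assertions.

Now let $\{x,y\}\in\partial S$ with $x\in S$. Join $z(x)$ to $z(y)$ by a
lattice path that stays within distance $r+1$ of $x$. By Lemma
\ref{lem:clusters}(a), the union of the $K_z$ over the vertices $z$ of this
path is connected by open edges. So some open path joins $\pi(x)\in A$ to
$\pi(y)\notin A$ within distance $2r+1$ of $x$. This path contains an edge of
$\partial_\om A$, to which we assign $\{x,y\}$. Each edge of $\partial_\om A$
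is assigned at most $2d(4r+3)^d\le Cm$ edges.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:sum}]
For every configuration $\sigma$ and every $U\subset\BT$,
\begin{equation}\label{eq:test}
\phi(\sigma)\cdot\min\big\{|\CC(\sigma)\cap U|,\,|\CC(\sigma)\setminus U|\big\}
\le|\partial_\sigma U|.
\end{equation}
Indeed, the smaller of the two sets is either empty or admissible in the
definition of $\phi(\sigma)$, and its open boundary is contained in
$\partial_\sigma U$.

Fix $\om\in H_n$ and write $\phi=\phi(\om)$, $\CC=\CC(\om)$. Let $A$ be a
minimizer, let $a=|A|$, and let $S$ be the set given by Lemma \ref{lem:cut}.
Then
\begin{equation}\label{eq:S}
|\CC\cap S|=a,\qquad|\CC\setminus S|\ge a,\qquad
|\partial_\om S|=\phi a,\qquad|\partial S|\le Cm\phi a.
\end{equation}

\medskip\noindent\textbf{Step 1: $\phi$ is small and $a$ is large.}
Order $\BT=\{0,\dots,n-1\}^d$ lexicographically, and let $U$ be an initial
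segment containing exactly $\lfloor|\CC|/2\rfloor\ge n^d/(3m)$ vertices of
$\CC$. It meets each of the $dn^{d-1}$ axis-parallel cycles in an arc, so
$|\partial U|\le2dn^{d-1}$. By \eqref{eq:test},
\[
\phi\le\frac{6dm}{n}.
\]
Both $S$ and $\BT\setminus S$ have at least $a$ vertices. Applying the
isoperimetric inequality of the full torus (Lemma \ref{lem:torus}) to the
smaller one gives $a^{1-1/d}\le C|\partial S|\le Cm\phi a$. Therefore
\begin{equation}\label{eq:eta}
\frac1a\le(Cm\phi)^d\le C\,\frac{m^{2d}}{n^d},
\qquad\text{and so}\qquad
\eta:=\frac{m\phi}{a}\le C\,\frac{m^{2d+2}}{n^{d+1}}.
\end{equation}
As $m\le C(\log n)^d$ and $n$ is large, it follows that $a\ge4m$ and
$n^d\eta\le1$.

\medskip\noindent\textbf{Step 2: flipping an edge.}
Suppose that $\om^e\in H_n$, and let $\CC'=\CC(\om^e)$. Removing one edge from
a connected graph leaves at most two components, so $\CC$ is covered by at
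most two clusters of $\om^e$. By Lemma \ref{lem:clusters}(c), every cluster of
$\om^e$ other than $\CC'$ has at most $m$ vertices. Hence
$|\CC\setminus\CC'|\le2m$, and \eqref{eq:S} gives
\[
\min\big\{|\CC'\cap S|,\,|\CC'\setminus S|\big\}\ge a-2m,\qquad
|\partial_{\om^e}S|\le\phi a+\ind_{\{e\in\partial S\}}.
\]
By \eqref{eq:test} with $\sigma=\om^e$ and $U=S$,
\[
\phi(\om^e)-\phi
\le\frac{\phi a+\ind_{\{e\in\partial S\}}}{a-2m}-\phi
=\frac{2m\phi+\ind_{\{e\in\partial S\}}}{a-2m}
\le4\eta+\frac2a\,\ind_{\{e\in\partial S\}}.
\]
There are $dn^d$ edges, and $|\partial S|/a^2\le C\eta$ by \eqref{eq:S}. Thus
\[
\sum_{e\,:\,\om^e\in H_n}\big(\phi(\om^e)-\phi\big)_+^2
\le32dn^d\eta^2+\frac{8|\partial S|}{a^2}\le C\eta,
\]
and \eqref{eq:eta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $Q_x$ is a copy of a box in $\BZ^d$, so Theorem \ref{thm:box} and a union
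bound give
\[
\prob(H_n^c)\le C_0n^de^{-c_0r}\le C_0n^{-2d-1}.
\]
Let $\om^{(e)}$ be obtained from $\om$ by resampling the state of $e$
independently. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
every real function $f$ of $\om$ satisfies
\[
\var(f)\le\sum_{e\in\BE}\ev\Big[\big(f(\om^{(e)})-f(\om)\big)_+^2\Big].
\]
Take $f=\phi$. Since $\om^{(e)}$ is either $\om$ or $\om^e$, Claim
\ref{clm:sum} bounds the total contribution of the events
$\{\om\in H_n,\ \om^{(e)}\in H_n\}$. Since $\om^{(e)}$ has the same law as
$\om$, the complement of each such event has probability at most
$2\prob(H_n^c)$, and on it we use $0\le\phi\le2d$. We obtain
\[
\var(\phi)\le C\,\frac{m^{2d+2}}{n^{d+1}}+dn^d\cdot4d^2\cdot2\prob(H_n^c)
\le C\,\frac{(\log n)^{2d(d+1)}}{n^{d+1}}.\qedhere
\]
\end{proof}

\section{Appendix}

We recall the proof of the classical isoperimetric inequality used in Step 1.
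It involves no percolation.

\begin{lem}\label{lem:torus}
If $S\subset\BT$ and $|S|\le n^d/2$, then
$|\partial S|\ge(1-2^{-1/d})\,|S|^{1-1/d}$.
\end{lem}

\begin{proof}
Let $N_i$ be the number of cycles parallel to the $i$-th axis that meet $S$.
The Loomis--Whitney inequality \cite{LW} states that
$|S|^{d-1}\le N_1\cdots N_d$, so $N_i\ge|S|^{1-1/d}$ for some $i$. At most
$|S|/n\le2^{-1/d}|S|^{1-1/d}$ of these $N_i$ disjoint cycles lie entirely in
$S$. Each of the others contains an edge of $\partial S$.
\end{proof}

\end{document}
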